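# The slope of the Noether inequality for holomorphic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Jiang proved inequalities $\operatorname{vol}(X)\ge a\,h^0(\Omega_X^k)-b$ for $n$-folds of general type. We determine the optimal slope $a$, for all $n$ and $k$, up to a factor depending only on $k$, and we improve their slope for every $k<n$. For two-forms on threefolds we raise the slope from $1/54$ to any number below $3$; it cannot exceed $6$. For one-forms we find the exact minimal volume for every sufficiently large irregularity, in every dimension.

## 1. Introduction

We work over $\mathbb C$. An *$n$-fold* is a smooth projective variety of dimension $n$. A *fibration* is a surjective morphism with connected fibres between such varieties. Put $h^k(X)=h^0(X,\Omega_X^k)$, with $h^k=0$ for $k<0$, and put $q=h^1$. Let $v_n$ be the minimal volume of an $n$-fold of general type. A point counts as a variety of general type of volume $1$.

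### Previous results

For $1\le k\le n$, define the *optimal slope* $\alpha_{n,k}$ as the supremum of the numbers $a$ for which there is a $b$ with
$$\operatorname{vol}(X)\ge a\,h^k(X)-b$$
for all $n$-folds $X$ of general type.

The main theorem of Chen and Jiang [CJ, Theorem 1.1] says that $\alpha_{n,k}>0$. Explicitly, put $B=\binom{n-1}{k-1}$. By [CJ, (2.2)], if $h^k(X)>\binom nk$, then for some $1\le c\le n$,
$$\operatorname{vol}(X)\ge \frac{v_{n-c}}{B^c(Bc+1)^{n-c}}\Big(\Big\lceil h^k(X)\big/\tbinom nk\Big\rceil-c\Big).\tag{1}$$
Hence
$$\alpha_{n,k}\ge a^{\rm CJ}_{n,k}:=\min_{1\le c\le n}\frac{v_{n-c}}{\binom nk B^c(Bc+1)^{n-c}}.$$

To my knowledge, the best previous results are as follows.

- For $1<k<n$, the best slope is $a^{\rm CJ}_{n,k}$. In particular $\alpha_{3,2}\ge1/54$. This threefold estimate is used in the recent proof by Bie, Du and Yu that $v_3=1/420$ [BDY].
- For $k=1$, [CJ, Theorem 2.5] gives the slope $2(n-1)!\min_{e<n}v_e/e!$, which is at most $2v_{n-1}$. For surfaces, Debarre [De] gives $K^2\ge4q-8$. Mendes Lopes and Pardini [MP] prove $K^2\ge4\chi+\frac{10}3q-8$ when $K$ is ample, $q\ge5$ and the Albanese dimension is two.
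- For $k=n$, positivity is in [CJ17]. The values $\alpha_{2,2}=2$ (Noether) and $\alpha_{3,3}=4/3$ [CCJ] are known.

### New results

For an $(n-d)$-fold $F$ of general type, where $1\le d\le n$, put
$$\rho(F)=\sum_{i=1}^d\binom{d-1}{i-1}h^{k-i}(F),\qquad \lambda_{n,k}(F)=\Big(\frac kn\Big)^d\frac{\rho(F)}{d!\,\operatorname{vol}(F)}.$$

**Theorem A.** *For each $n$ there is a constant $C_n$ with the following property. After a birational modification, every $n$-fold $X$ of general type has a fibration $X\to T$, with $d=\dim T\ge1$ and general fibre $F$, such that*
$$\operatorname{vol}(F)\le C_n\operatorname{vol}(X)^{1-d/n}$$
*and, for all $1\le k\le n$,*
$$h^k(X)\le\lambda_{n,k}(F)\operatorname{vol}(X)+C_n\operatorname{vol}(X)^{1-\frac1{2n}}.$$

The case $d=n$, in which $F$ is a point, is allowed.

Let $w_{m,j}$ be the infimum of $\operatorname{vol}(G)/h^j(G)$ over all $m$-folds $G$ of general type with $h^j(G)>0$. Thus $w_{m,0}=v_m$.

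**Theorem B.** *Let $n\ge2$.*

*(a) For $1\le k\le n$,*
$$\frac{k!}{k^{k+1}}\;n\,w_{n-1,k-1}\ \le\ \alpha_{n,k}\ \le\ 2\,n\,w_{n-1,k-1}.$$

*(b) For $1<k<n$,*
$$\alpha_{n,k}\ \ge\ \frac1k\binom nk\Big(\frac{n-1}{k-1}\Big)^{n-1}a^{\rm CJ}_{n,k}\ >\ a^{\rm CJ}_{n,k}.$$

*(c) Every threefold of general type satisfies*
$$h^2(X)\le\tfrac13\operatorname{vol}(X)+C_3\operatorname{vol}(X)^{5/6}.$$
*Moreover, $3\le\alpha_{3,2}\le6$.*

For one-forms the answer is exact. Let $q_m$ be the largest irregularity of an $m$-fold of general type of volume $v_m$.

**Theorem C.** *Let $n\ge2$. For every sufficiently large integer $q$, the minimal volume of an $n$-fold of general type with irregularity $q$ is*
$$2n\,v_{n-1}\,(q-q_{n-1}-1).$$
*In particular $\alpha_{n,1}=2n\,v_{n-1}$.*

This slope is at least $n$ times that of [CJ]. For large $q$, Theorem C gives the sharp inequalities
$$\operatorname{vol}\ge8q-24\quad(n=2),\qquad \operatorname{vol}\ge6(q-1)\quad(n=3),\qquad \operatorname{vol}\ge\tfrac2{105}(q-1)\quad(n=4).$$
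The last one uses $v_3=1/420$ from the preprint [BDY], and $q_3=0$, which holds because irregular threefolds of general type have volume at least $3/8$ [Ji, Theorem 1.5]. Nothing else here depends on [BDY].

These results concern large volume, and we do not compute $C_n$ or the threshold in Theorem C. For $k\ge2$ we do not determine $\alpha_{n,k}$ exactly.

### Method

Chen and Jiang count sections of the determinant of a subsheaf of $\Omega^k_X$. We keep their idea of taking determinants, but apply it to forms vanishing to high order along many general fibres of a suitable fibration. A symmetry argument shows that the saturated subsheaf generated by these forms does not depend on the chosen fibres. Its determinant therefore has very singular sections, and semistability bounds the number of fibres.

The fibration comes from the gap and differentiation arguments of Ein, Küchle and Lazarsfeld [EKL]. The use of these arguments to produce fibrations follows Hwang and Keum [HK].

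## 2. Results used

Implied constants in $O(\cdot)$ depend only on $n$.

**(R1) Canonical models** [BCHM]. After a modification, an $n$-fold $X$ of general type has a birational morphism $\pi:X\to Y$ to its canonical model. The $\mathbb Q$-divisor $P=\pi^*K_Y$ is semiample and big, and $P^n=K_X\cdot P^{n-1}=\operatorname{vol}(X)$.

**(R2) Volumes.** The volumes of $n$-folds of general type satisfy the descending chain condition [HMX, Theorem 1.3]. So $v_n$ is positive, is attained, and is isolated among these volumes. Together with (1), this gives
$$h^j(F)=O(\operatorname{vol}F)\tag{2}$$
for all $j$ and all $F$ of general type of dimension at most $n$.

**(R3) Semistability.** The tangent sheaf of $Y$ is $K_Y$-semistable [Gu, Theorem A]. In characteristic zero, the same then holds for the reflexive exterior powers of its dual. Since $\pi$ is an isomorphism over the complement of a subset of codimension two in $Y$, every subsheaf $\mathcal E\subset\Omega_X^k$ of rank $\ell$ satisfies
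$$\det\mathcal E\cdot P^{n-1}\le \ell\,\frac kn\operatorname{vol}(X).$$

**(R4) Subadjunction.** We use Kawamata's subadjunction in the form of [FH, Theorem 1.2]. Let $\Delta\ge0$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on $Y$. Let $W$ be a log canonical centre of $(Y,\Delta)$; the pair need only be log canonical at the generic point of $W$. On the normalization $W^\nu$, the pull-back of $K_Y+\Delta$ is $\mathbb Q$-linearly equivalent to $K_{W^\nu}+B_W+M_W$. Here $B_W\ge0$, and $M_W$ is the push-forward of a nef $\mathbb Q$-divisor $M'$ on a resolution $W'$. Pushing sections forward gives
$$\operatorname{vol}(W')\le\operatorname{vol}(K_{W'}+M')\le\operatorname{vol}\big((K_Y+\Delta)|_W\big).$$

**(R5) Fibrations.** Let $X\to T$ be a fibration with general fibre $F$. Then $q(X)\le q(T)+q(F)$. If $X$ is of general type, so is $F$. If $T$ and $F$ are of general type, Kawamata's inequality [Zh, Theorem 7.1] states that
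$$\operatorname{vol}(X)\ge\binom{\dim X}{\dim T}\operatorname{vol}(T)\operatorname{vol}(F).$$
Equality holds for products.

**(R6) Surfaces.** An irregular surface of general type has $\operatorname{vol}\ge2p_g\ge2q$ [De]. If its Albanese image is a surface, then $\operatorname{vol}\ge4(p_g-q+1)$ [Pa].

## 3. The fibration

In Sections 3 and 4, $X$ and $P$ are as in (R1), and $v=\operatorname{vol}(X)$. When we pass to a higher model, we replace $P$ by its pull-back.

**Lemma 3.1.** *After a modification of $X$, there are a fibration $f:X\to T$ with $d=\dim T\ge1$ and positive integers $m,s$ such that:*

1. *$A=mP$ is Cartier and base point free;*
2. *$\tau:=s/m\ge2^{-n-1}v^{1/n}$;*
3. *a general fibre $F$ is an irreducible component of the base locus of $H^0(X,A\otimes I_F^s)$.*

*Proof.* Take $m$ large and divisible. Put $V=H^0(X,A)$ and $s_0=\lceil2^{-n-1}mv^{1/n}\rceil$. Let $V_x(a)\subset V$ be the space of sections vanishing to order at least $a$ at $x$. Since $\dim V\sim m^nv/n!$, counting conditions gives $V_x(2^ns_0)\ne0$ for all $x$.

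Choose a dense open set $U\subset X$ over which the spaces $V_x(a)$ form vector bundles for all $1\le a\le2^ns_0$. The sets
$$\mathcal B(a)=\{(x,y)\in U\times U:\ \sigma(y)=0\text{ for all }\sigma\in V_x(a)\}$$
are proper closed subsets. They contain the diagonal and increase with $a$.

Choose irreducible components $Z_j$ of $\mathcal B(2^js_0)$ with
$$\text{diagonal}\subset Z_0\subset\dots\subset Z_n.$$
Their dimensions lie in $[n,2n-1]$, so two consecutive ones coincide. Thus, for some $s\ge s_0$, there is a common irreducible component $Z$ of $\mathcal B(s)$ and $\mathcal B(2s)$ containing the diagonal. Both projections $Z\to U$ are surjective. Write $\dim Z=n+e$, where $e<n$, and put $Z_x=\{y:(x,y)\in Z\}$.

*Step 1: differentiation.* We claim that
$$V_x(2s)\subset V_y(s)\qquad\text{for all }(x,y)\in Z.\tag{3}$$
Extend a given element of $V_x(2s)$ to a local holomorphic section $\sigma(x,y)=\sum a_i(x)\sigma_i(y)$ of the bundle $V_\bullet(2s)$, where $\sigma_i\in V$. Then $\sigma$ vanishes to order at least $2s$ along the diagonal. For $|\beta|\le s$, the derivative $\partial_x^\beta\sigma$ is therefore a local section of $V_\bullet(s)$, so it vanishes on $Z$.

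At a general point of $Z$ the second projection is a submersion, so the $x$-directions span the normal space of $Z$. Hence $\sigma$ vanishes to order greater than $s$ at general points of $Z$. By semicontinuity it does so at all points of $Z$ where it is defined. Fixing $x$ gives (3).

*Step 2: the sets $Z_x$ are fibres.* Let $(x,y)\in Z$ be general. Then $Z_x$ and $Z_y$ have pure dimension $e$. Also $Z_x$ is smooth at $y$ and coincides with $\mathcal B(2s)_x$ near $y$. By (3),
$$Z_y\subset\mathcal B(s)_y\subset\mathcal B(2s)_x.$$
So the only component of $Z_y$ through $y$ is the component of $Z_x$ through $y$.

Since $Z$ is irreducible, the geometric components of the generic fibre of the first projection are Galois conjugate. The diagonal gives a rational point of this fibre, so it lies on all of them. Thus, for general $y$, every component of $Z_y$ passes through $y$. It follows that $Z_y$ is irreducible for general $y$, and that $Z_y=Z_x$ for general $(x,y)\in Z$.

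Consider the rational map $x\mapsto[\overline{Z_x}]$ to the Hilbert scheme of $X$. It is constant on a dense open subset of a general $Z_x$. Its fibre through $x$ is contained in $\overline{Z_x}$, because $y\in Z_y$ for all $y\in U$. Resolving this map and its image gives a fibration $f$ with $d=n-e$. Its general fibre $F$ is the strict transform of $\overline{Z_x}$, and the modification is an isomorphism at the generic point of $F$.

By (3), the sections in $V_x(2s)$ vanish to order at least $s$ along $F$. Their base locus has $F$ as a component, because $Z$ is a component of $\mathcal B(2s)$. This proves assertion 3. ∎

Fix these data from now on. Put $e=n-d$ and $\delta=P^e\cdot F$. By (R2), $\tau$ is bounded below by a positive constant depending only on $n$.

**Lemma 3.2.** *Let $D$ be a divisor and let $W\subset H^0(X,D)$ be a nonzero subspace. Let $F_1,\dots,F_N$ be distinct general fibres, each an irreducible component of the base locus of $W$. Suppose that all sections in $W$ vanish to order at least $a$ along every $F_i$. Then*
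$$Na^d\delta\le\Big(\frac{D\cdot P^{n-1}}v\Big)^dv.$$

*Proof.* Let $S$ be the intersection of $e$ general members of $|A|$. By Bertini's theorem, $S$ is smooth and irreducible of dimension $d$. It meets $\bigcup F_i$ in a set $\Sigma$ of $m^eN\delta$ points, each an isolated base point of $W|_S$.

Resolve the part of the base ideal of $W|_S$ supported away from $\Sigma$, by a morphism $\mu:S'\to S$ that is an isomorphism near $\Sigma$. Then $\mu^*(D|_S)=M+E$, where $E\ge0$ and the induced subsystem of $|M|$ has base locus $\Sigma$. So $M$ is nef.

Now $d$ general members of this subsystem meet in a finite set, with multiplicity at least $a^d$ at each point of $\Sigma$. Let $P'$ be the pull-back of $P$ to $S'$. The Khovanskii–Teissier inequality gives
$$m^eN\delta\,a^d\le M^d\le\frac{(M\cdot P'^{\,d-1})^d}{(P'^{\,d})^{d-1}}\le\frac{(m^eD\cdot P^{n-1})^d}{(m^ev)^{d-1}}.$$
Dividing by $m^e$ proves the lemma. ∎

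**Lemma 3.3.** *We have $\tau^d\delta\le v$ and $\operatorname{vol}(F)\le(1+d/\tau)^e\delta$. In particular $\operatorname{vol}(F)=O(v^{1-d/n})$.*

*Proof.* The first inequality is Lemma 3.2 with $N=1$ and $W=H^0(A\otimes I_F^s)$.

The second is trivial if $e=0$. Otherwise, let $\kappa$ be the log canonical threshold of the base ideal of $W$ at the generic point of $F$. Blowing up $F$ shows that $\kappa\le d/s$. By Lemma 3.1, the threshold is computed by a divisor with centre $F$.

Take an integer $p>\kappa$ and general members $D_1,\dots,D_p$ of $|W|$. Then $F$ is a log canonical centre of $(X,\frac\kappa p\sum D_i)$. The morphism $\pi$ is an isomorphism at the generic point of $F$. So $\pi(F)$ is a log canonical centre of a pair $(Y,\Delta)$ with $\Delta\sim_{\mathbb Q}\kappa mK_Y$ and $\kappa m\le d/\tau$. Apply (R4). ∎

## 4. Forms vanishing along fibres

Fix $k$ and an integer $t\ge1$, and put $r=\binom nk$.

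**Lemma 4.1.** *For a general fibre $F$, the codimension of $H^0(\Omega_X^k\otimes I_F^t)$ in $H^0(\Omega_X^k)$ is at most*
$$c(t):=t^d\operatorname{vol}(F)\Big(\frac{\rho(F)}{d!\operatorname{vol}(F)}+\frac Ct\Big),$$
*where $C>0$ depends only on $n$.*

*Proof.* Choose coordinates $u_1,\dots,u_d$ on $T$ centred at $f(F)$. Give each $u_i$ and each $du_i$ weight one. Let $\Lambda_p^i$ be the space of polynomial $i$-forms in $u$ of weight $p$.

Near $F$, let $G^p\subset\Omega_X^\bullet$ be the $p$-th power of the ideal generated by the $u_i$ and the $du_i$. The exterior derivative preserves $G^p$. Since $f$ is smooth along $F$, multiplication induces an isomorphism of complexes
$$\Lambda_p^\bullet\otimes_{\mathbb C}\Omega_F^\bullet\ \cong\ G^p/G^{p+1}.$$

Let $\eta$ be a global $k$-form lying in $G^p$. Its class modulo $G^{p+1}$ is $\sum\theta_a\otimes\omega_a$, where $\theta_a\in\Lambda_p^\bullet$ and the $\omega_a$ form a homogeneous basis of the holomorphic forms on $F$. Holomorphic forms on $X$ and on $F$ are closed. Hence every $\theta_a$ is closed.

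A $k$-form in $G^{t+k}$ lies in $I_F^t\Omega_X^k$. The required codimension is therefore at most
$$\sum_{i=0}^d z_i\,h^{k-i}(F),$$
where $z_i$ is the dimension of the space of closed polynomial $i$-forms of weight less than $t+k$. We have $z_0=1$, and the polynomial Poincaré lemma gives
$$z_i+z_{i+1}=\sum_{p<t+k}\dim\Lambda_p^i=\binom di\frac{t^d}{d!}+O(t^{d-1}).$$
By induction, $z_i=\binom{d-1}{i-1}t^d/d!+O(t^{d-1})$ for $i\ge1$. The error terms are controlled by (2). ∎

The next lemma is the main step. It turns vanishing of forms into vanishing of sections of a line bundle, with no loss of order.

**Lemma 4.2.** *Let $N\ge1$. Suppose that, for $N+r$ general fibres, some nonzero $k$-form vanishes to order at least $t$ along all of them. Then there is a subsheaf $\mathcal E\subset\Omega_X^k$ of rank $\ell\ge1$ with the following property.*

*For general fibres $F_1,\dots,F_N$ and each $i$, there is a section $\sigma_i\in H^0(\det\mathcal E)$ that is not identically zero on $F_i$ and vanishes to order at least $\ell t$ along every $F_j$ with $j\ne i$.*

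*Proof.* For $z_1,\dots,z_j\in T$, consider the forms vanishing to order at least $t$ along the fibres over these points. Let $\mathcal E(z_1,\dots,z_j)$ be the saturation in $\Omega_X^k$ of the subsheaf that they generate. These spaces of forms make up a vector bundle over a dense open subset of $T^j$. So the rank of $\mathcal E(z_1,\dots,z_j)$ has a constant value $r_j$ on a dense open subset.

By hypothesis,
$$r\ge r_N\ge r_{N+1}\ge\dots\ge r_{N+r}\ge1.$$
Hence $r_j=r_{j+1}=:\ell\geq 1$ for some $j\ge N$. Nested saturated subsheaves of equal rank coincide. So, for general points,
$$\mathcal E(z_1,\dots,z_j)=\mathcal E(z_1,\dots,z_{j+1})=\mathcal E(z_2,\dots,z_{j+1}).$$
Applying this $j$ times gives
$$\mathcal E(z_1,\dots,z_j)=\mathcal E(z_{j+1},\dots,z_{2j})$$
for a general point of $T^{2j}$. Fixing the last $j$ points, we see that $\mathcal E(z_1,\dots,z_j)$ is one fixed subsheaf $\mathcal E$ for general $(z_1,\dots,z_j)$.

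Because $\mathcal E$ is fixed, it is a subbundle of $\Omega_X^k$ at the generic point of a general fibre. The forms under consideration therefore vanish to order at least $t$ along the $j$ fibres *as sections of $\mathcal E$*. The exterior product of $\ell$ generically independent ones is a nonzero section of $\det\mathcal E=(\bigwedge^\ell\mathcal E)^{**}$. It vanishes to order at least $\ell t$ along these fibres.

In particular, the sections of $\det\mathcal E$ vanishing to order at least $\ell t$ along $N-1$ fibres form a nonzero vector bundle over a dense open subset of $T^{N-1}$. A nonzero section does not vanish identically on a further general fibre. So for each $i$ the section $\sigma_i$ exists over a dense open subset of $T^N$. Intersecting these $N$ open sets proves the lemma. ∎

### Proof of Theorem A

The bound on $\operatorname{vol}(F)$ is in Lemma 3.3. Put $h=h^k(X)$ and $N=\lceil h/c(t)\rceil-r-1$, so that
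$$(N+r)\,c(t)<h\le(N+r+1)\,c(t).\tag{4}$$
We claim that
$$Nt^d\delta\le\Big(\frac kn+\frac t\tau\Big)^dv.\tag{5}$$

This is trivial if $N\le0$. Otherwise (4) and Lemma 4.1 show that Lemma 4.2 applies. With its notation, put $D=s\det\mathcal E+\ell tA$ and
$$W=\sum_{i=1}^N\sigma_i^{\,s}\cdot H^0(A\otimes I_{F_i}^s)^{\ell t}\ \subset H^0(X,D).$$
Here a power of a space of sections means the span of the products.

Every section in $W$ vanishes to order at least $s\ell t$ along every $F_j$. Near the generic point of $F_i$, the section $\sigma_i$ is a unit, so the base locus of the $i$-th summand there is exactly $F_i$. Thus each $F_i$ is a component of the base locus of $W$. By (R3),
$$D\cdot P^{n-1}\le\Big(s\ell\frac kn+\ell tm\Big)v=s\ell\Big(\frac kn+\frac t\tau\Big)v.$$
Lemma 3.2 with $a=s\ell t$ now gives (5).

Combining (4), (5) and both inequalities of Lemma 3.3, we obtain
$$h\le\Big(\frac{\rho(F)}{d!\operatorname{vol}(F)}+\frac Ct\Big)\Big(1+\frac d\tau\Big)^e\left[\Big(\frac kn+\frac t\tau\Big)^d+(r+1)\Big(\frac t\tau\Big)^d\right]v.$$
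Take $t=\lceil\sqrt\tau\,\rceil$. Then $1/t$, $t/\tau$ and $1/\tau$ are all $O(v^{-1/(2n)})$, and they are bounded. By (2), $\rho(F)/\operatorname{vol}(F)=O(1)$. Hence
$$h\le\lambda_{n,k}(F)\,v+O\big(v^{1-1/(2n)}\big).\qquad∎$$

## 5. Proof of Theorem B

The error term in Theorem A is sublinear in the volume. Therefore
$$\alpha_{n,k}\ge\big(\sup\nolimits_F\lambda_{n,k}(F)\big)^{-1},\tag{6}$$
where $F$ runs over all varieties of general type of dimension $e=n-d<n$.

**(a)** Let $\Theta$ be a smooth theta divisor in a general principally polarized abelian variety of dimension $d$. For $d=1$ it is a point. We have $\operatorname{vol}(\Theta)=d!$. Also $h^j(\Theta)\ge\binom{d-1}j$, because $\Omega_\Theta^j$ is globally generated.

The $(n-1)$-fold $F\times\Theta$ has volume $\binom{n-1}{d-1}d!\operatorname{vol}(F)$, and $h^{k-1}(F\times\Theta)\ge\rho(F)$ by the Künneth formula. Hence
$$w_{n-1,k-1}\,\lambda_{n,k}(F)\le\Big(\frac kn\Big)^d\binom{n-1}{d-1}\le\frac kn\cdot\frac{k^{d-1}}{(d-1)!}\le\frac kn\cdot\frac{k^k}{k!}.$$
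With (6), this gives the lower bound.

For the upper bound, let $G$ be an $(n-1)$-fold of general type with $h^{k-1}(G)>0$, and let $C$ be a curve of genus $g\ge2$. Then
$$\operatorname{vol}(C\times G)=2n(g-1)\operatorname{vol}(G),\qquad h^k(C\times G)\ge g\,h^{k-1}(G).$$
Let $g\to\infty$ and take the infimum over $G$.

**(b)** Put $\theta=\frac{n-1}{k-1}$ and $B'=\binom{n-2}{k-2}=B/\theta$. Consider an index $j=k-i$ occurring in $\rho(F)$, with $0\le j\le e$. We claim that
$$\frac{h^j(F)}{\operatorname{vol}(F)}\le n\binom ej\max_{0\le c\le e}\frac{B'^{\,c}(B'c+1)^{e-c}}{v_{e-c}}.\tag{7}$$

If $h^j(F)\le n\binom ej$, the term $c=0$ suffices. Otherwise $j\ge1$, and we apply (1) to $F$. Since $j\le k-1$ and $e-j\le n-k$, we have $\binom{e-1}{j-1}\le B'$. The integer $p=\lceil h^j(F)/\binom ej\rceil$ satisfies $p>n>c$, so $p\le n(p-c)$. This proves (7).

For $0\le c\le e$ put $c'=c+d$. Then $B'c+1\le B'c'\le(Bc'+1)/\theta$. Therefore
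$$\frac{B'^{\,c}(B'c+1)^{e-c}}{v_{e-c}}\le\frac1{\theta^eB^d}\cdot\frac{B^{c'}(Bc'+1)^{n-c'}}{v_{n-c'}}\le\frac1{\theta^eB^d\binom nk\,a^{\rm CJ}_{n,k}}.$$
Now use Vandermonde's identity $\sum_i\binom{d-1}{i-1}\binom e{k-i}=B$ and the relation $nB=k\binom nk$. They give
$$\lambda_{n,k}(F)\le\frac k{\binom nk^d\theta^{\,n-d}\,a^{\rm CJ}_{n,k}}\le\frac k{\binom nk\theta^{\,n-1}\,a^{\rm CJ}_{n,k}},$$
where the last step uses $\binom nk\ge n\ge\theta$. Apply (6). The strict inequality in (b) holds because $\binom nk\ge n>k$ and $\theta>1$.

**(c)** There are three cases.

- If $d=1$, then $\lambda_{3,2}(F)=\frac23\,q(F)/\operatorname{vol}(F)\le\frac13$ by (R6).
- If $d=2$, then $F$ is a curve of genus $g\ge2$, and $\lambda_{3,2}(F)=\frac29\cdot\frac{g+1}{2g-2}\le\frac13$.
- If $d=3$, then $\lambda_{3,2}(F)=\frac8{81}$.

Theorem A gives the stated inequality, and hence $\alpha_{3,2}\ge3$.

For the upper bound we use the construction of [CJ, Example 1.5], correcting the volume printed there. Divide a product of hyperelliptic curves of genera $2,2,g$ by the diagonal involution. The quotient has only terminal singularities of type $\frac12(1,1,1)$. The quotient map has degree two and is étale in codimension one. So a resolution has volume
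$$\tfrac12\cdot3!\cdot2\cdot2\cdot(2g-2)=24(g-1).$$
All two-forms on the product are invariant, so the resolution has $h^2=4g+4$. Letting $g\to\infty$ gives $\alpha_{3,2}\le6$. ∎

## 6. One-forms

A *pencil of genus $g$* is a fibration onto a curve of genus $g$. To prove Theorem C, we need one further estimate for the case in which the base in Theorem A is a surface.

**Proposition 6.1.** *Consider a sequence of smooth projective surfaces $S$ with $q=q(S)\to\infty$, none of which has a pencil of genus at least $q/2$. Then $S$ is of general type for large $q$, and*
$$\liminf\operatorname{vol}(S)/q\ge12.$$

*Proof.* The Albanese image is a surface, since otherwise $S$ would have a pencil of genus $q$. If $q\ge3$ and $S$ is not of general type, the classification of surfaces gives an elliptic fibration over a curve of genus at least $q-1$. So $S$ is of general type.

We may assume that $v=\operatorname{vol}(S)\le12q$. Apply Lemma 3.1. If $d=1$, then $q(F)=O(\sqrt q)$ by Lemma 3.3, so $T$ has genus at least $q-O(\sqrt q)$. This is excluded for large $q$. Hence $d=2$, and a general point $x$ is an isolated base point of $H^0(A\otimes\mathfrak m_x^s)$.

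*Step 1: vanishing orders.* Let $C$ be an irreducible curve through $x$. Some member of this linear system does not contain $C$, so $P\cdot C\ge\tau\operatorname{mult}_xC$. Since $P$ is nef, every $D\in|K_S|$ satisfies
$$\operatorname{mult}_xD\le v/\tau\le8\sqrt v.$$
For each nonzero one-form $\omega$ there is a one-form $\omega'$ with $\omega\wedge\omega'\ne0$. So $\omega$ vanishes to order at most $8\sqrt v$ at $x$.

*Step 2: initial exponents.* On a coordinate ball, let $H$ be the space of all primitives of global one-forms, including the constants. It has dimension $q+1$. Let $\mathbf g$ be the vector formed by a basis of $H$. Order $\mathbb N^2$ by total degree and then lexicographically.

Let $\Gamma$ be the set of $a\in\mathbb N^2$ for which $\partial^a\mathbf g$ is not a linear combination, with meromorphic coefficients, of the $\partial^b\mathbf g$ with $b<a$. Differentiating such a relation shows that $a\notin\Gamma$ implies $a+\varepsilon_i\notin\Gamma$, where $\varepsilon_1,\varepsilon_2$ are the unit vectors. Thus $\Gamma$ is closed under decreasing either coordinate.

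Choose a general point $x$ at which the vectors $\partial^a\mathbf g(x)$, $a\in\Gamma$, are independent. By Cramer's rule, each other $\partial^a\mathbf g$ is a combination of the $\partial^b\mathbf g$ with $b\in\Gamma$ and $b<a$, with coefficients holomorphic at $x$. So $\Gamma$ is exactly the set of initial (smallest) exponents in the Taylor series at $x$ of nonzero elements of $H$. In particular $|\Gamma|=q+1$. By Step 1, every element of $\Gamma$ has total degree at most $8\sqrt v+1$.

*Step 3: counting two-forms.* Suppose that $g,g'\in H$ have linearly independent initial exponents $a,b$. Then the global two-form $dg\wedge dg'$ has initial exponent $a+b-(1,1)$. Forms with distinct initial exponents are independent. So $p_g(S)$ is at least the number of distinct sums $a+b$ of this kind.

Let $\Gamma'$ be the set of $c=(c_1,c_2)$ with $c_1,c_2\ge1$ and $c+(1,1)\in\Gamma$. By Step 2, $|\Gamma'|\ge q-O(\sqrt v)$. For $c\in\Gamma'$, each of the following is a sum of two linearly independent elements of $\Gamma$:
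$$2c=(c+\varepsilon_1)+(c-\varepsilon_1),\qquad 2c+\varepsilon_i=c+(c+\varepsilon_i)\quad(i=1,2),$$
$$2c+\varepsilon_1+\varepsilon_2=(c+\varepsilon_1)+(c+\varepsilon_2).$$
These $4|\Gamma'|$ vectors are distinct, so $p_g(S)\ge4q-O(\sqrt q)$. By (R6),
$$v\ge4(p_g-q+1)\ge12q-O(\sqrt q).\qquad∎$$

### Proof of Theorem C

The number $q_{n-1}$ is well defined by (R2). Choose an $(n-1)$-fold of volume $v_{n-1}$ and irregularity $q_{n-1}$. Its product with a curve of genus $q-q_{n-1}$ has irregularity $q$ and the stated volume.

Suppose that the lower bound fails for a sequence of $n$-folds $X$ with $q=q(X)\to\infty$. In particular
$$\operatorname{vol}(X)\le2n\,v_{n-1}\,q.\tag{8}$$

*Step 1: for large $q$, $X$ has a pencil of genus at least $q/3$.*

Suppose not. Pass to a subsequence with no such pencil, on which the integer $d$ of Theorem A is constant. Birational modifications do not affect the existence of a pencil of positive genus.

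By (2), (8) and Theorem A, $q(F)=O(q^{1-1/n})$. So (R5) gives $q(T)\ge(1-o(1))q$. This excludes $d=1$.

For $d\ge2$, a double cover of $\mathbb P^{d-1}$ branched along a smooth hypersurface of degree $2d+2$ has volume $2$. Taking its product with $F$ gives
$$v_{n-1}\le2\binom{n-1}{d-1}\operatorname{vol}(F).\tag{9}$$

If $d\ge3$, then Theorem A with $k=1$, together with (8) and (9), gives
$$q\le\frac{2n\,v_{n-1}}{n^d\,d!\operatorname{vol}(F)}\,q+o(q)\le\Big(\frac4{d!}+o(1)\Big)q.$$
This is impossible.

If $d=2$, then for large $q$ the surface $T$ has no pencil of genus at least $q(T)/2$, since it would induce one of genus at least $q/3$ on $X$. By Proposition 6.1, $T$ is of general type and $\operatorname{vol}(T)\ge(12-o(1))q$. Then (R5) and (9) give
$$\operatorname{vol}(X)\ge\binom n2\operatorname{vol}(F)\,(12-o(1))\,q\ge(3-o(1))\,n\,v_{n-1}\,q.$$
This contradicts (8), and completes Step 1.

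*Step 2: the fibre of the pencil has minimal volume.*

Let $g\ge q/3$ be the genus of the pencil, and let $G$ be its general fibre. By (R5) and (8),
$$2n(g-1)\operatorname{vol}(G)\le\operatorname{vol}(X)\le2n\,v_{n-1}\,q.\tag{10}$$
So $\operatorname{vol}(G)$ is bounded, and by (2) so is $q(G)$. Hence $g\ge q-q(G)\ge q-O(1)$. Substituting in (10) gives
$$\operatorname{vol}(G)\le v_{n-1}\big(1+O(1/q)\big).$$

Since $v_{n-1}$ is isolated among volumes, $\operatorname{vol}(G)=v_{n-1}$ for large $q$. Then $q(G)\le q_{n-1}$, so $g\ge q-q_{n-1}$. The first inequality in (10) becomes
$$\operatorname{vol}(X)\ge2n\,v_{n-1}(q-q_{n-1}-1).$$
This contradicts the choice of the sequence. ∎
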